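\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}
\def\E{{\mathbb E}}
\newcommand\bR{\mathbb{R}}
\newcommand\bH{\mathbb{H}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bD{\mathbb{D}}
\newcommand\bS{\mathbb{S}}
\newcommand\bF{\mathbb{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\frH{\mathfrak{H}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{\bf A short proof of weighted $L_p$-solvability for parabolic stochastic PDEs on domains with Hardy's inequality}
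\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of K.-H.~Kim's existence and uniqueness theorem for parabolic stochastic PDEs in the weighted Sobolev spaces $\frH^{\gamma+2}_{p,\theta}$ on a bounded domain that satisfies Hardy's inequality. The coefficients are random and variable, and those of lower order may be unbounded. The boundary enters the a priori estimate through one integral inequality, proved directly for variable coefficients and for all admissible weights. Existence follows from an explicit formula involving the Dirichlet heat semigroup. The proof gives an explicit interval of weights, whose length does not depend on $p$.

\vspace*{.125in}
\noindent {\it Keywords: stochastic partial differential equation, Hardy inequality, weighted Sobolev space, non-smooth domain, heat semigroup.}

\vspace*{.125in}
\noindent {\it AMS subject classifications:} 60H15, 35R60.
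\end{abstract}

\section{Introduction}

Let $\cO\subset\bR^d$ be a bounded domain and $\rho(x)=\text{dist}(x,\partial\cO)$. Our only hypothesis on $\cO$ is Hardy's inequality: for some $M\geq1$,
\begin{equation}\label{hardy}
\|\rho^{-1}\phi\|_{L_2(\cO)}\leq M\|D\phi\|_{L_2(\cO)},\qquad \phi\in C^\infty_0(\cO).
\end{equation}
By Fatou's lemma it extends to $\mathring W^1_2(\cO)$, the closure of $C_0^\infty(\cO)$ in $W^1_2(\cO)$. Lipschitz domains have this property, and so do all simply connected bounded domains in the plane; see the survey \cite{Da99}.

Fix a complete probability space $(\Omega,\cF,P)$, a filtration $(\cF_t)$ with $\cF_0$ containing the null sets, and independent $(\cF_t)$-Wiener processes $w^1,w^2,\dots$. We consider the problem
\begin{equation}\label{spde}
du=(Lu+f)\,dt+(\Lambda^ku+g^k)\,dw^k_t\quad\text{in }(0,T]\times\cO,\qquad u(0)=u_0,
\end{equation}
where, with summation over repeated indices,
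$$
Lu=a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu,\qquad \Lambda^ku=\sigma^{ik}u_{x^i}+\mu^ku .
$$
The coefficients and the free terms depend on $(\omega,t,x)$. The zero boundary condition is built into the space of solutions.

The $L_p$-theory of (\ref{spde}) in $\bR^d$ is due to Krylov \cite{Kr99}. Weighted versions were obtained for the half space in \cite{KL}, for $C^1$ domains in \cite{Kim04}, and for cones and polygons in \cite{KLS}. Kim \cite[Theorem 2.12]{Kim14} proved that (\ref{hardy}) alone gives unique solvability when the weight parameter $\theta$ is close to $d-2+p$; for applications see \cite{CKLL}. Seo \cite{Seo23,Seo24} later obtained larger classes of weights, by means of superharmonic functions, for deterministic equations with coefficients independent of $x$. We know of no proof of Kim's theorem other than the original one.

That proof has two parts. The a priori estimate is first derived for coefficients independent of $x$ and $\theta=d-2+p$, using a density theorem for the solution space. It is then extended to nearby $\theta$, then to coefficients of small oscillation (with three cases according to the order of smoothness), and finally to general coefficients by a partition of unity along $\partial\cO$ and an embedding theorem. For existence, one solves the heat equation on smooth subdomains, passes to a weak limit, and perturbs $\theta$ once more.

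In this article both parts are replaced by direct arguments.
\begin{itemize}
\item[1.] A uniformly continuous function $a$ satisfies $|\int a\,D\Phi|\leq\eps\int|D\Phi|+N_\eps\int|\Phi|$ for compactly supported $\Phi$. Up to harmless errors, one can therefore integrate by parts against $a^{ij}$ as if it were constant. This gives the basic inequality (Lemma \ref{coercive}) at once for the full operator and all admissible $\theta$.
\item[2.] For $\phi\in C_0^\infty(\cO)$ the Dirichlet heat flow $P_t\phi$ is bounded, so its weighted $L_p$-estimate reduces to a weighted $L_2$-estimate. Its derivatives are controlled because $\Delta P_t\phi=P_t\Delta\phi$. For a set of data with dense span, the solution of the stochastic heat equation can then be written down.
\end{itemize}
We need no approximation of $\cO$, no solvability theory on smooth domains, and none of the density, compactness or embedding theorems for the solution space. Apart from textbook facts, we quote Krylov's estimate in $\bR^d$, It\^o's formula, and basic properties of the function spaces. All three are also used in \cite{Kim14}, and none of them involves (\ref{hardy}).

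Several ideas are borrowed. The dyadic localization in Lemma \ref{interior} goes back to \cite{Kr99b,KL}. The combination of It\^o's formula for $|u|^p$ with Hardy's inequality for $|u|^{p/2}$ is Kim's, as is the use of the method of continuity in this problem. The weighted $L_2$-estimate in Lemma \ref{heat} is a simple case of the boundary decay argument of Davies \cite{Da00}. Approximating leading coefficients by Lipschitz ones is a familiar device.

Our Theorem \ref{main} contains Kim's theorem, with a necessary correction to the lists of parameters on which its constants depend (Remark \ref{compare}). Since our interval of weights has length independent of $p$, Kim's second theorem \cite[Theorem 2.15]{Kim14} follows without interpolation.

We write $D_iu=u_{x^i}$, and $D^mu$ for the collection of derivatives of order $m$ in $x$. The norm in $\ell_2$ is denoted by $|\cdot|$. Integrals in $x$ are over $\cO$ unless another set is shown. Constants $N$ may change from line to line; $N_\eps$ may depend on $\eps$, whereas $N$ does not.

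\section{Main results}

Throughout, $p\in[2,\infty)$. Let $H^\gamma_p=(1-\Delta)^{-\gamma/2}L_p(\bR^d)$. Fix a regularized distance $\psi\in C^\infty(\cO)$, so that $N^{-1}\rho\leq\psi\leq N\rho$ and $|D^m\psi|\leq N(m)\rho^{1-m}$. Fix also a nonnegative $\zeta\in C_0^\infty((0,\infty))$ that is positive on $[e^{-1},e]$, and put $\zeta_n=\zeta(e^{-n}\psi)$. For $\gamma,\theta\in\bR$, the space $H^\gamma_{p,\theta}=H^\gamma_{p,\theta}(\cO)$ consists of the distributions $v$ on $\cO$ with
$$
\|v\|^p_{H^\gamma_{p,\theta}}:=\sum_{n\in\bZ}e^{n\theta}\|(\zeta_nv)(e^n\cdot)\|^p_{H^\gamma_p}<\infty .
$$
We set $L_{p,\theta}=H^0_{p,\theta}$ and use the same symbols for $\ell_2$-valued functions.

For $s=m+\alpha$ with $m\in\{0,1,\dots\}$ and $\alpha\in[0,1)$, the interior H\"older norm is
$$
|a|^{(0)}_s=\sum_{j\leq m}\sup_\cO\rho^j|D^ja|+\sup_{x,y\in\cO}(\rho(x)\wedge\rho(y))^s\frac{|D^ma(x)-D^ma(y)|}{|x-y|^\alpha},
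$$
where the last term is omitted if $\alpha=0$. For $\gamma\geq0$ let $\gamma_+=\gamma$ if $\gamma$ is an integer, and let $\gamma_+$ be a fixed number larger than $\gamma$ otherwise. The following facts are from Lototsky \cite{Lo}.

\begin{lemma}\label{spaces}
(i) $H^\gamma_{p,\theta}$ is a separable Banach space in which $C_0^\infty(\cO)$ is dense. It embeds in $H^{\gamma'}_{p,\theta'}$ if $\gamma'\leq\gamma$ and $\theta'\geq\theta$. For $m=0,1,\dots$,
$$
\|v\|^p_{H^m_{p,\theta}}\sim\sum_{j\leq m}\int|\rho^jD^jv|^p\rho^{\theta-d}dx .
$$

(ii) $\|\psi^\alpha v\|_{H^\gamma_{p,\theta}}\sim\|v\|_{H^\gamma_{p,\theta+\alpha p}}$ for $\alpha\in\bR$, and $D_i:H^{\gamma+1}_{p,\theta}\to H^\gamma_{p,\theta+p}$ is bounded.

(iii) If $\gamma\geq0$, then $\|av\|_{H^\gamma_{p,\theta}}\leq N|a|^{(0)}_{\gamma_+}\|v\|_{H^\gamma_{p,\theta}}$ for real or $\ell_2$-valued $a$.

(iv) If $\xi_n\in C_0^\infty(\cO)$, $N^{-1}e^n\leq\rho\leq Ne^n$ on the support of $\xi_n$, and $|D^m\xi_n|\leq N(m)e^{-mn}$ for all $m$, then
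$\sum_ne^{n\theta}\|(\xi_nv)(e^n\cdot)\|^p_{H^\gamma_p}\leq N\|v\|^p_{H^\gamma_{p,\theta}}$.

(v) If $\gamma\geq0$ and $\eps>0$, then $\|v\|_{H^{\gamma+1}_{p,\theta}}\leq\eps\|v\|_{H^{\gamma+2}_{p,\theta}}+N_\eps\|v\|_{L_{p,\theta}}$.
\end{lemma}

Let $\cP$ be the predictable $\sigma$-field. Put $\bH^\gamma_{p,\theta}(T)=L_p(\Omega\times(0,T),\cP;H^\gamma_{p,\theta})$, and define $\bH^\gamma_p(T)$ in the same way from $H^\gamma_p$. The data $F=(f,g,u_0)$ are taken from
$$
\bF^\gamma_{p,\theta}(T)=\bH^\gamma_{p,\theta+p}(T)\times\bH^{\gamma+1}_{p,\theta}(T)\times L_p(\Omega,\cF_0;H^{\gamma+2-2/p}_{p,\theta+2-p}),
$$
where $g$ is $\ell_2$-valued and $\|F\|_{\bF^\gamma_{p,\theta}(T)}$ is the sum of the three norms.

\begin{defn}
The space $\frH^{\gamma+2}_{p,\theta}(T)$ consists of those $u\in\bH^{\gamma+2}_{p,\theta-p}(T)$ for which there is a triple $(\bD u,\bS u,u(0))\in\bF^\gamma_{p,\theta}(T)$ such that, for each $\phi\in C_0^\infty(\cO)$, almost surely
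$$
(u(t),\phi)=(u(0),\phi)+\int_0^t(\bD u(s),\phi)\,ds+\int_0^t(\bS^ku(s),\phi)\,dw^k_s,\qquad t\leq T.
$$
Its norm is $\|u\|_{\bH^{\gamma+2}_{p,\theta-p}(T)}+\|(\bD u,\bS u,u(0))\|_{\bF^\gamma_{p,\theta}(T)}$. Such a $u$ solves (\ref{spde}) if $\bD u=Lu+f$, $\bS u=\Lambda u+g$ and $u(0)=u_0$.
\end{defn}

By Lemma \ref{spaces}(ii), these are the solution and data spaces of \cite{Kim14}, with equivalent norms. The space $\frH^{\gamma+2}_{p,\theta}(T)$ is complete: apply the completeness of its analogue in $\bR^d$ \cite[Theorem 3.7]{Kr99} to each $\zeta_nu$.

\begin{assumption}\label{coeff}
The coefficients are $\cP\otimes\mathcal B(\cO)$-measurable. There are constants $0<\delta_0\leq1\leq K$ and a bounded nondecreasing function $\kappa$ with $\kappa(0+)=0$ such that the following hold for all $\omega,t,i,j$ and $x,y\in\cO$.

(i) The matrix $\bar a^{ij}=a^{ij}-\frac12\sigma^{ik}\sigma^{jk}$ satisfies $\bar a^{ij}\xi_i\xi_j\geq\delta_0|\xi|^2$ for $\xi\in\bR^d$.

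(ii) Each of $|a^{ij}|^{(0)}_{\gamma_+}$, $|\psi b^i|^{(0)}_{\gamma_+}$, $|\psi^2c|^{(0)}_{\gamma_+}$, $|\sigma^i|^{(0)}_{(\gamma+1)_+}$, $|\psi\mu|^{(0)}_{(\gamma+1)_+}$ is at most $K$.

(iii) $|a^{ij}(t,x)-a^{ij}(t,y)|+|\sigma^i(t,x)-\sigma^i(t,y)|\leq\kappa(|x-y|)$.

(iv) $\rho|b^i|+\rho^2|c|+\rho|\mu|\leq\kappa(\rho)$ in $\cO$.
\end{assumption}

We may and do take $(a^{ij})$ symmetric. By Lemma \ref{spaces}(ii) and (iii), the operators
\begin{equation}\label{bounded}
L:H^{\gamma+2}_{p,\theta-p}\to H^\gamma_{p,\theta+p},\qquad \Lambda:H^{\gamma+2}_{p,\theta-p}\to H^{\gamma+1}_{p,\theta}
\end{equation}
are bounded uniformly in $(\omega,t)$. The next theorem is proved in Section \ref{secmain}.

\begin{thm}\label{main}
Let $p\in[2,\infty)$, $\gamma\in[0,\infty)$ and $T<\infty$. Suppose that (\ref{hardy}) and Assumption \ref{coeff} hold, and that
\begin{equation}\label{range}
|\theta-(d-2+p)|\leq\beta_0:=\frac{\delta_0}{2dKM}.
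\end{equation}
Then for every $F=(f,g,u_0)\in\bF^\gamma_{p,\theta}(T)$ problem (\ref{spde}) has exactly one solution in $\frH^{\gamma+2}_{p,\theta}(T)$, and
\begin{equation}\label{estimate}
\|u\|_{\frH^{\gamma+2}_{p,\theta}(T)}\leq C\|F\|_{\bF^\gamma_{p,\theta}(T)},\qquad C=C(d,p,\gamma,\theta,\delta_0,K,\kappa,T,\cO).
\end{equation}
\end{thm}

\begin{remark}\label{compare}
{\rm Assumption \ref{coeff} is the hypothesis of \cite{Kim14}, except that we do not need the additional H\"older condition on $\sigma$ and $\mu$ imposed there for $\gamma=0$. (Joint measurability is implicit there.) In the statement of \cite[Theorem 2.12]{Kim14}, $\beta_0$ is said to depend only on $p,d,\cO$, and $\kappa$ is not listed among the parameters of $C$. The proof given there does use $\delta_0$ and $K$ for the former and $\kappa$ for the latter. Example \ref{ex} shows that the two shorter lists cannot be taken literally.}
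\end{remark}

The next result, proved in Section \ref{secsecond}, is an explicit form of \cite[Theorem 2.15]{Kim14}.

\begin{thm}\label{second}
If $2\leq p<2+\beta_0$, then Theorem \ref{main} holds with (\ref{range}) replaced by $|\theta-d|\leq\beta_0+2-p$.
\end{thm}

The following example is not used in the proofs. Part (a) adapts an idea of Ledger \cite{Le}, who related the boundary behavior of such equations on the half line to Brownian motion in a wedge.

\begin{example}\label{ex}
{\rm Let $\cO=(0,1)$, $p=2$ and $\gamma=0$, so that $d-2+p=1$.

(a) {\it $\beta_0$ cannot depend only on $p,d,\cO$.} For $r\in(0,1)$ consider
$$
du=u_{xx}\,dt+\sqrt{2r}\,u_x\,dw^1_t,\qquad u_0\equiv1 .
$$
Here $\delta_0=1-r$ and $K=2$. Put $\alpha=\arccos(-r)$, $\lambda=\pi/\alpha\in(1,2)$ and $\theta=2-\lambda\in(0,1)$. Then $u_0\in H^1_{2,\theta}$, so the data are admissible.

Suppose there is a solution $u\in\frH^2_{2,\theta}(T)$. Then $u\in L_2(\Omega\times(0,T);\mathring W^1_2)$, and $\E\|u(t)\|^2_{L_2}$ is bounded by (\ref{ito}) below. Hence $q(t,x,y)=\E[u(t,x)u(t,y)]$ belongs to $L_2(0,T;\mathring W^1_2(\cO\times\cO))$. By It\^o's product rule it solves
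$$
q_t=q_{xx}+q_{yy}+2rq_{xy},\qquad q(0)=1,
$$
and in particular $q\geq0$. A linear change of variables turns this into the heat equation, the corner at the origin into one of angle $\alpha$, and the diagonal into its bisector. In a small circular sector at that corner, the first Dirichlet eigenfunction is $h=J_\lambda(\ell|z|)\sin(\lambda\arg z)$ for some $\ell>0$, and $0\leq h\leq1$. The maximum principle gives $q\geq e^{-\ell^2t}h$ in the sector. For almost every $t$ the function $q(t)$ is continuous, so $\E u(t,x)^2\geq N^{-1}x^\lambda$ for small $x$. Since $\lambda+\theta-3=-1$, we get $\E\int_0^T\!\int u^2\rho^{\theta-3}dx\,dt=\infty$, a contradiction. Thus existence fails at $\theta=2-\lambda$, which tends to $1$ as $r\uparrow1$.

(b) {\it $C$ must depend on $\kappa$.} Take $\theta=1$, $\Lambda=0$ and $Lu=u_{xx}+100(\rho+\eps)^{-2}u$ with $\eps<1/2$. Then $\delta_0$ and $K$ can be chosen independent of $\eps$. The test function $1_{(0,\eps)}\sin(\pi x/\eps)$ shows that the largest Dirichlet eigenvalue $\lambda_\eps$ of $L$ lies in $[\eps^{-2},100\eps^{-2}]$. Its eigenfunction $h$ satisfies $\|h'\|_{L_2}\leq10\eps^{-1}\|h\|_{L_2}$. The solution $e^{\lambda_\eps t}h$ shows that the best constant in (\ref{estimate}) tends to infinity as $\eps\to0$.}
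\end{example}

\section{A priori estimate}

We start with Krylov's estimate in the whole space \cite[Theorems 3.7 and 5.1]{Kr99}.

\begin{lemma}\label{krylov}
Let $\gamma\geq0$. Let $a^{ij},\sigma^i$ be measurable coefficients as above, but given for $x\in\bR^d$. Assume that, uniformly in $(\omega,t)$, they satisfy Assumption \ref{coeff}(i), are uniformly continuous in $x$, and are bounded in $C^{\gamma_+}(\bR^d)$ and $C^{(\gamma+1)_+}(\bR^d;\ell_2)$ respectively. If $S\leq2$ and $v\in\bH^{\gamma+2}_p(S)$ satisfies
$$
dv=(a^{ij}v_{x^ix^j}+f)\,dt+(\sigma^{ik}v_{x^i}+g^k)\,dw^k_t,
$$
then
$$
\|v\|^p_{\bH^{\gamma+2}_p(S)}\leq N\big(\|f\|^p_{\bH^\gamma_p(S)}+\|g\|^p_{\bH^{\gamma+1}_p(S)}+\E\|v(0)\|^p_{H^{\gamma+2-2/p}_p}\big).
$$
Here $N$ depends only on $d,p,\gamma,\delta_0$, the bounds and the modulus of continuity.
\end{lemma}

For arbitrary $S<\infty$ it follows that, with $N$ independent of $S$,
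\begin{equation}\label{long}
\|v\|^p_{\bH^{\gamma+2}_p(S)}\leq N\big(\|v\|^p_{\bH^\gamma_p(S)}+\|f\|^p_{\bH^\gamma_p(S)}+\|g\|^p_{\bH^{\gamma+1}_p(S)}+\E\|v(0)\|^p_{H^{\gamma+2-2/p}_p}\big).
\end{equation}
Indeed, take $\varphi\in C_0^\infty((-1,1))$ with $\sum_{j\in\bZ}\varphi(t-j)=1$. For $j\geq0$ apply the lemma to $\varphi(t-j)v$ on $[j-1,j+1]\cap[0,S]$, and sum over $j$. The initial value is zero unless $j=0$, and the only new free term is $\varphi'(t-j)v$.

The next lemma is an interior estimate. It uses neither (\ref{hardy}) nor (\ref{range}).

\begin{lemma}\label{interior}
Let $\gamma\geq0$, $\theta\in\bR$, and let Assumption \ref{coeff} hold. If $u\in\frH^{\gamma+2}_{p,\theta}(T)$ solves (\ref{spde}) with data $F$, then
$$
\|u\|^p_{\frH^{\gamma+2}_{p,\theta}(T)}\leq N\big(\|u\|^p_{\bH^0_{p,\theta-p}(T)}+\|F\|^p_{\bF^\gamma_{p,\theta}(T)}\big),
$$
where $N$ is independent of $T$.
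\end{lemma}

\pf The function $\zeta_nu$ satisfies the equation with the operators $a^{ij}D_iD_j$ and $\sigma^{ik}D_i$ and the free terms
$$
f_n=\zeta_n(f+b^iu_{x^i}+cu)-2\zeta_{nx^j}a^{ij}u_{x^i}-\zeta_{nx^ix^j}a^{ij}u,\qquad
g_n=\zeta_n(g+\mu u)-\zeta_{nx^i}\sigma^iu .
$$
Use Lemma \ref{spaces}(ii), (iii), and then (iv) with $\xi_n=e^n\zeta_{nx^i}$ and $\xi_n=e^{2n}\zeta_{nx^ix^j}$. For each $(\omega,t)$ this gives
\begin{multline}\label{comm}
\sum_n\Big(e^{n(\theta+p)}\|f_n(e^n\cdot)\|^p_{H^\gamma_p}+e^{n\theta}\|g_n(e^n\cdot)\|^p_{H^{\gamma+1}_p}\Big)\\
\leq N\big(\|u\|^p_{H^{\gamma+1}_{p,\theta-p}}+\|f\|^p_{H^\gamma_{p,\theta+p}}+\|g\|^p_{H^{\gamma+1}_{p,\theta}}\big).
\end{multline}

Choose $\chi\in C_0^\infty((0,\infty))$ with $0\leq\chi\leq1$ and $\chi=1$ on the support of $\zeta$, and put $\chi_n=\chi(e^{-n}\psi)$. Define coefficients on all of $\bR^d$ by
$$
a_n(t,x)=\big(\chi_na+(1-\chi_n)I\big)(e^{2n}t,e^nx),\qquad \sigma_n(t,x)=(\chi_n\sigma)(e^{2n}t,e^nx).
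$$
They satisfy the hypotheses of Lemma \ref{krylov} uniformly in $n$. Parabolicity holds because $\chi_n^2\leq\chi_n$. The H\"older bounds hold because $\rho\sim e^n$ on the support of $\chi_n$. Finally, $e^n\leq N$ whenever $\chi_n\not\equiv0$, so $N|x-y|+\kappa(N|x-y|)$ is a common modulus of continuity.

The function $v_n(t,x)=(\zeta_nu)(e^{2n}t,e^nx)$ solves the equation of Lemma \ref{krylov} on $[0,e^{-2n}T]$ with these coefficients. The Wiener processes are $e^{-n}w^k_{e^{2n}t}$, and the free terms are $e^{2n}f_n(e^{2n}t,e^nx)$ and $e^ng_n(e^{2n}t,e^nx)$. Multiply (\ref{long}) for $v_n$ by $e^{n(\theta+2-p)}$, sum over $n$, and use (\ref{comm}). The result is
$$
\|u\|^p_{\bH^{\gamma+2}_{p,\theta-p}(T)}\leq N\big(\|u\|^p_{\bH^{\gamma+1}_{p,\theta-p}(T)}+\|F\|^p_{\bF^\gamma_{p,\theta}(T)}\big).
$$
Now apply Lemma \ref{spaces}(v) to the first term on the right, and estimate $\bD u$ and $\bS u$ from the equation and (\ref{bounded}).
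\qed

From now on we assume the hypotheses of Theorem \ref{main} and write
$$
\beta=\theta-(d-2+p).
$$
By (\ref{range}),
\begin{equation}\label{beta}
dK|\beta|\leq\frac{\delta_0}{2M},\qquad M|\beta|\leq\frac12 .
\end{equation}
Up to equivalence, the norms of $v\in L_{p,\theta-p}$, $g\in L_{p,\theta}$ and $f\in L_{p,\theta+p}$ are the norms of $v$, $\rho g$ and $\rho^2f$ in $L_p(\rho^{\beta-2}dx)$. Also $L_{p,\theta+2-p}=L_p(\rho^\beta dx)$.

The following inequality is the main step. It involves neither time nor randomness, since $(\omega,t)$ is fixed.

\begin{lemma}\label{coercive}
Let $\nu=3\delta_0/(8M^2)$. For $v\in H^2_{p,\theta-p}$, $f\in L_{p,\theta+p}$ and $g\in L_{p,\theta}$ put
$$
J=\int\Big(p|v|^{p-2}v\,(Lv+f)+\frac{p(p-1)}2|v|^{p-2}|\Lambda v+g|^2\Big)\rho^\beta dx .
$$
Then for each $\eps>0$, with $N_\eps$ independent of $(\omega,t)$,
$$
J\leq-\nu\int|v|^p\rho^{\beta-2}dx+\eps\|v\|^p_{H^2_{p,\theta-p}}+N_\eps\Big(\int|v|^p\rho^\beta dx+\|f\|^p_{L_{p,\theta+p}}+\|g\|^p_{L_{p,\theta}}\Big).
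$$
\end{lemma}

\pf By H\"older's inequality both sides are continuous in $v\in H^2_{p,\theta-p}$, so let $v\in C_0^\infty(\cO)$. Put
$$
W=|v|+\rho|Dv|+\rho^2|D^2v|,\qquad \Phi^i=p|v|^{p-2}v\,v_{x^i}\,\rho^\beta .
$$
Then $\int W^p\rho^{\beta-2}dx\sim\|v\|^p_{H^2_{p,\theta-p}}$. The functions $\Phi^i$ are Lipschitz and have compact support in $\cO$. Expanding $D_j\Phi^i$ by the product rule, we find $J=J_1+J_2+J_3$, where
\begin{align*}
J_1&=-p(p-1)\int|v|^{p-2}\bar a^{ij}v_{x^i}v_{x^j}\rho^\beta dx-p\beta\int|v|^{p-2}v\,a^{ij}v_{x^i}\rho_{x^j}\rho^{\beta-1}dx,\\
J_2&=\int a^{ij}D_j\Phi^i\,dx,
\end{align*}
and $J_3$ collects the terms of $J$ that contain $b,c,\mu,f$ or $g$.

{\bf Step 1}. We show that $J_1$ gives the negative term. Let
$$
A^2=\int|v|^{p-2}|Dv|^2\rho^\beta dx,\qquad B^2=\int|v|^p\rho^{\beta-2}dx .
$$
Apply (\ref{hardy}) to the Lipschitz function $|v|^{p/2}\rho^{\beta/2}$. Since $|D\rho|\leq1$, we get $B\leq\frac M2(pA+|\beta|B)$, and hence $pA\geq3B/(2M)$ by (\ref{beta}). The matrix $(a^{ij})$ has norm at most $dK$, and $p-1\geq p/2$. Therefore the Cauchy--Schwarz inequality and (\ref{beta}) give
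$$
J_1\leq-pA\big((p-1)\delta_0A-dK|\beta|B\big)\leq-pA\Big(\frac{3\delta_0}{4M}-\frac{\delta_0}{2M}\Big)B\leq-\nu B^2 .
$$

{\bf Step 2}. We show that $J_2$ and $J_3$ are errors. Since $\kappa$ is bounded and $\kappa(0+)=0$, there is $R=R(\eps,\kappa)$ with $\kappa(r)\leq\eps+Rr$ for all $r>0$. The functions
$$
\tilde a^{ij}(x)=\inf_{y\in\cO}\big(a^{ij}(y)+R|x-y|\big)
$$
are $R$-Lipschitz, and $|a^{ij}-\tilde a^{ij}|\leq\eps$ in $\cO$ by Assumption \ref{coeff}(iii). Moreover $|D\Phi|\leq NW^p\rho^{\beta-2}$ and $|\Phi|\leq N\rho|v|^{p-1}W\rho^{\beta-2}$. Thus
$$
|J_2|=\Big|\int\big((a^{ij}-\tilde a^{ij})D_j\Phi^i-\tilde a^{ij}_{x^j}\Phi^i\big)dx\Big|
\leq N\int\big(\eps W^p+R\rho|v|^{p-1}W\big)\rho^{\beta-2}dx .
$$
By Assumption \ref{coeff}(ii) and (iv),
$$
|J_3|\leq N\int\Big(\kappa(\rho)|v|^{p-1}W+W^{p-1}\big(\rho^2|f|+\rho|g|\big)+W^{p-2}\rho^2|g|^2\Big)\rho^{\beta-2}dx .
$$
Now use $\kappa(\rho)\leq\eps+R\rho$ and $|v|^{p-1}W\leq|v|^{p/2}W^{p/2}\leq W^p$. Young's inequality yields
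$$
|J_2|+|J_3|\leq\int\Big(N\eps W^p+N_\eps\big(\rho^2|v|^p+|\rho^2f|^p+|\rho g|^p\big)\Big)\rho^{\beta-2}dx .
$$
It remains to replace $\eps$ by a small multiple of $\eps$.
\qed

\begin{thm}\label{apriori}
Every solution $u\in\frH^{\gamma+2}_{p,\theta}(T)$ of (\ref{spde}) satisfies (\ref{estimate}).
\end{thm}

\pf We use It\^o's formula in the following form \cite[Corollary 2.2]{Kr10}. If $v\in\bH^1_p(T)$, $v(0)\in L_p(\Omega,\cF_0;L_p)$ and $dv=f\,dt+g^kdw^k_t$ with $f,g\in\bH^0_p(T)$, then for $t\leq T$
\begin{equation}\label{ito0}
\E\|v(t)\|^p_{L_p}=\E\|v(0)\|^p_{L_p}+\E\int_0^t\!\int_{\bR^d}\Big(p|v|^{p-2}vf+\frac{p(p-1)}2|v|^{p-2}|g|^2\Big)dx\,ds .
\end{equation}
Put
$$
Y(t)=\E\int|u(t)|^p\rho^\beta dx,\qquad Z(t)=\E\int_0^t\!\int|u|^p\rho^{\beta-2}dx\,ds .
$$
Then $Z(T)<\infty$ and $Y(0)\leq N\|F\|^p$, where $\|F\|=\|F\|_{\bF^\gamma_{p,\theta}(T)}$.

Since $u_0$, $\bD u$ and $\bS u$ are locally in $L_p$, the equation is an identity in $L_{p,loc}(\cO)$ and may be multiplied by any compactly supported Lipschitz function. Apply (\ref{ito0}) to $v=\min\{(m\rho-1)^+,1\}\,\rho^{\beta/p}u$ and let $m\to\infty$. We obtain
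\begin{equation}\label{ito}
Y(t)=Y(0)+\E\int_0^t\!\int\Big(p|u|^{p-2}u\,\bD u+\frac{p(p-1)}2|u|^{p-2}|\bS u|^2\Big)\rho^\beta dx\,ds .
\end{equation}
The limit is justified by monotone and dominated convergence, because $u$, $\rho\,\bS u$ and $\rho^2\,\bD u$ are in $L_p(\rho^{\beta-2}dx\,dt\,dP)$. In particular $Y$ is bounded.

The inner integral in (\ref{ito}) is the quantity $J$ of Lemma \ref{coercive} with $v=u(s)$. Hence
$$
Y(t)+\nu Z(t)\leq\eps\|u\|^p_{\bH^2_{p,\theta-p}(t)}+N_\eps\Big(\int_0^tY(s)\,ds+\|F\|^p\Big).
$$
By Lemma \ref{interior} on $[0,t]$, the first term on the right is at most $\eps N_1(Z(t)+\|F\|^p)$, where $N_1$ is independent of $t$ and $\eps$. With $\eps=\nu/(2N_1)$ this gives
$$
Y(t)+\frac\nu2Z(t)\leq N\int_0^tY(s)\,ds+N\|F\|^p,\qquad t\leq T.
$$
Gronwall's inequality bounds $Y$, and then $Z(T)$, by $N\|F\|^p$. Lemma \ref{interior} now gives (\ref{estimate}).
\qed

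\section{Proof of Theorem \ref{main}}\label{secmain}

Uniqueness and (\ref{estimate}) follow from Theorem \ref{apriori}, so only existence is left.

Let $P_t$ be the semigroup on $L_2(\cO)$ generated by the Laplacian with domain $\{v\in\mathring W^1_2(\cO):\Delta v\in L_2(\cO)\}$. On any open set, $P_t$ is a contraction both in $L_2$ and in $L_\infty$ \cite[Section 1.3]{Da89}. If $\phi\in C_0^\infty(\cO)$, then $P_t\phi$ lies in the domain of the generator and $\partial_tP_t\phi=\Delta P_t\phi=P_t\Delta\phi$.

\begin{lemma}\label{heat}
For every $\phi\in C_0^\infty(\cO)$ and $m=0,1,\dots$ we have $\sup_{t\geq0}\|P_t\phi\|_{H^m_{p,\theta-p}}<\infty$.
\end{lemma}

\pf Let $v=P_t\phi$, and write $\|\cdot\|$ for the norm in $L_2(\cO)$. For $\eps\in(0,1)$ the function $h=(\rho+\eps)^{\beta/2}$ is bounded and Lipschitz, so $hv$ and $h^2v$ belong to $\mathring W^1_2(\cO)$. By (\ref{beta}) we have $|Dh|\leq h/(4M\rho)$, and $\rho h\leq N$ uniformly in $\eps$. From (\ref{hardy}) and the identity $|D(hv)|^2=Dv\cdot D(h^2v)+v^2|Dh|^2$ we get
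$$
\frac1{M^2}\Big\|\frac{hv}\rho\Big\|^2\leq-\int h^2v\,\Delta v\,dx+\|vDh\|^2
\leq N\Big\|\frac{hv}\rho\Big\|\,\|\Delta v\|+\frac1{16M^2}\Big\|\frac{hv}\rho\Big\|^2 .
$$
Thus $\|hv/\rho\|\leq N\|\Delta v\|\leq N\|\Delta\phi\|$. Let $\eps\to0$ and use $|v|\leq\sup|\phi|$ to obtain
$$
\int|v|^p\rho^{\beta-2}dx\leq(\sup|\phi|)^{p-2}\int v^2\rho^{\beta-2}dx\leq N(\sup|\phi|)^{p-2}\|\Delta\phi\|^2 .
$$
This is the case $m=0$.

For the induction step, apply the identity $\|z\|_{H^{m+1}_p}=\|(1-\Delta)z\|_{H^{m-1}_p}$ to $z=(\zeta_nv)(e^n\cdot)$. Raise it to the power $p$, multiply by $e^{n(\theta-p)}$ and sum over $n$. Lemma \ref{spaces}(iv), followed by (i) and (ii), gives
\begin{align*}
\|v\|_{H^{m+1}_{p,\theta-p}}&\leq N\big(\|v\|_{H^{m-1}_{p,\theta-p}}+\|Dv\|_{H^{m-1}_{p,\theta}}+\|\Delta v\|_{H^{m-1}_{p,\theta+p}}\big)\\
&\leq N\big(\|P_t\phi\|_{H^m_{p,\theta-p}}+\|P_t\Delta\phi\|_{H^m_{p,\theta-p}}\big).
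\end{align*}
Since $\Delta\phi\in C_0^\infty(\cO)$, the assertion for $m$ implies the assertion for $m+1$.
\qed

For $\tau\in[0,1]$ define the bounded operator $\cA_\tau:\frH^{\gamma+2}_{p,\theta}(T)\to\bF^\gamma_{p,\theta}(T)$ by
$$
\cA_\tau u=\big(\bD u-\tau Lu-(1-\tau)\Delta u,\ \ \bS u-\tau\Lambda u,\ \ u(0)\big).
$$
We must show that $\cA_1$ is onto. The coefficients of $\tau L+(1-\tau)\Delta$ and $\tau\Lambda$ satisfy Assumption \ref{coeff} with the same $\delta_0,K,\kappa$; for parabolicity use $\tau^2\leq\tau$. So Theorem \ref{apriori} gives $\|u\|\leq C\|\cA_\tau u\|$ with $C$ independent of $\tau$. By the method of continuity \cite[Theorem 5.2]{GT}, it suffices to show that $\cA_0$ is onto. The same estimate shows that the range of $\cA_0$ is closed.

Consider the triples
$$
F=(\xi\phi,\ \eta\phi,\ X_0\phi),
$$
where $\phi\in C_0^\infty(\cO)$, $\xi$ and $\eta$ are bounded predictable processes with values in $\bR$ and $\ell_2$, and $X_0$ is bounded and $\cF_0$-measurable. By Lemma \ref{spaces}(i) and the density of simple functions, their span is dense in $\bF^\gamma_{p,\theta}(T)$. It is therefore enough to find a preimage of each such triple. Put
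$$
X_t=X_0+\int_0^t\xi_s\,ds+\int_0^t\eta^k_s\,dw^k_s,\qquad
u(t)=X_t\phi+\int_0^tX_s\,P_{t-s}\Delta\phi\,ds .
$$
The last integral, call it $z(t)$, is an ordinary one. By Duhamel's formula, $z(0)=0$ and $\partial_tz=\Delta z+X_t\Delta\phi=\Delta u$. Hence
$$
du=(\Delta u+\xi\phi)\,dt+\eta^k\phi\,dw^k_t,\qquad u(0)=X_0\phi .
$$
Take an integer $m\geq\gamma+2$. Lemma \ref{heat} gives
$$
\sup_{t\leq T}\|u(t)\|_{H^m_{p,\theta-p}}\leq N\sup_{t\leq T}|X_t|\in L_p(\Omega).
$$
The process $u$ is adapted and continuous in $L_2(\cO)$, and $H^m_{p,\theta-p}$ is separable, so $u$ is predictable with values in that space. Thus $u\in\bH^{\gamma+2}_{p,\theta-p}(T)$, and $\Delta u\in\bH^\gamma_{p,\theta+p}(T)$ by Lemma \ref{spaces}(ii). This means that $u\in\frH^{\gamma+2}_{p,\theta}(T)$ and $\cA_0u=F$, which completes the proof.
\qed

\section{Proof of Theorem \ref{second}}\label{secsecond}

The number $\beta_0$ does not depend on $p$. If $|\theta-d|\leq\beta_0+2-p$, then
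$$
|\theta-(d-2+p)|\leq|\theta-d|+p-2\leq\beta_0,
$$
and Theorem \ref{main} applies.
\qed

\end{document}
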